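# A short proof of the Malamud–Neidhardt trace formula for accumulative operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malamud and Neidhardt proved that a pair of maximal accumulative operators has a complex-valued spectral shift function, both for resolvent comparable extensions of a symmetric operator and for additive trace class perturbations. We give a short proof of both versions, including the representations of the perturbation determinants. We integrate along a path to which a trace class damping term has been added. The damping makes the relevant matrix elements of the resolvent bounded analytic functions. Poisson's formula and Fubini's theorem then give the spectral shift function explicitly.

## 1. The theorem and earlier proofs

Hilbert spaces are complex and separable, and inner products are linear in the first variable. The trace class is $\mathfrak S_1$, with norm $\|\cdot\|_1$. An operator $A$ is *accumulative* if $\operatorname{Im}(Af,f)\le0$ on its domain. It is *m-accumulative* if it is also closed and densely defined, and its resolvent set $\rho(A)$ contains the upper half-plane $\mathbb C_+$.

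Put $L^1_*=L^1(\mathbb R,(1+t^2)^{-1}dt)$. For $\omega\in L^1_*$ and $z\in\mathbb C_+$ write
$$
\mathcal C\omega(z)=\frac1\pi\int_{\mathbb R}\Big(\frac1{t-z}-\frac t{1+t^2}\Big)\omega(t)\,dt,
\qquad
\mathcal P\omega(z)=\frac1\pi\int_{\mathbb R}\frac{\operatorname{Im}z}{|t-z|^2}\,\omega(t)\,dt .
$$

The following terminology is needed only for parts (c) and (d) of the theorem. Let $S$ be a closed densely defined symmetric operator, and put $\mathfrak N_z=\ker(S^*-z)$. A *boundary triplet* $\Pi=\{\mathcal H,\Gamma_0,\Gamma_1\}$ for $S^*$ consists of a Hilbert space $\mathcal H$ and a linear surjection $(\Gamma_0,\Gamma_1):\operatorname{dom}S^*\to\mathcal H\oplus\mathcal H$ satisfying Green's identity
$$
(S^*f,g)-(f,S^*g)=(\Gamma_1f,\Gamma_0g)-(\Gamma_0f,\Gamma_1g).
$$
The operator $H=S^*|_{\ker\Gamma_0}$ is self-adjoint. For $z\in\rho(H)$ one sets $\gamma(z)=(\Gamma_0|_{\mathfrak N_z})^{-1}$, and $M(z)=\Gamma_1\gamma(z)$ is the *Weyl function*.

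We call $\Pi$ *admissible* for a pair $A_0,A_1$ if the following conditions hold.

- $A_j=S^*|_{\ker(\Gamma_1-B_j\Gamma_0)}$, where $B_0,B_1$ are closed operators in $\mathcal H$ with the same domain.
- $B_0-M(z)$ is boundedly invertible for some $z\in\rho(H)$.
- $(B_1-B_0)(B_0-M(z))^{-1}\in\mathfrak S_1$ for every such $z$.

This is the condition $\{A_1,A_0\}\in\mathfrak D^\Pi$ of [MN1]. The perturbation determinant is then
$$
\Delta^\Pi(z)=\det\big(I+(B_1-B_0)(B_0-M(z))^{-1}\big).
$$
The triplet is *regular* for the pair if $B_0$ and $B_1$ are bounded and everywhere defined.

**Theorem 1.** *Let $A_0,A_1$ be m-accumulative operators in a Hilbert space $\mathfrak H$, and put $R_j(z)=(A_j-z)^{-1}$. Assume that $R_1(z)-R_0(z)\in\mathfrak S_1$ for one, equivalently every, $z\in\rho(A_0)\cap\rho(A_1)$.*

**(a)** *There is a complex-valued $\omega\in L^1_*$ such that*
$$
\operatorname{tr}\big(R_1(z)-R_0(z)\big)=-\frac1\pi\int_{\mathbb R}\frac{\omega(t)}{(t-z)^2}\,dt,\qquad z\in\mathbb C_+. \tag{1}
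$$

**(b)** *If $A_1=A_0+V$ with $V\in\mathfrak S_1$, then (1) holds with some $\omega\in L^1(\mathbb R)$ which also satisfies*
$$
\det\big(I+VR_0(z)\big)=\exp\Big(\frac1\pi\int_{\mathbb R}\frac{\omega(t)}{t-z}\,dt\Big)\quad(z\in\mathbb C_+),
\qquad
\operatorname{tr}V=\frac1\pi\int_{\mathbb R}\omega(t)\,dt .
$$

**(c)** *Suppose that $S\subset A_j\subset S^*$ for $j=0,1$, and let $\Pi$ be any admissible boundary triplet. A function $\omega\in L^1_*$ satisfies (1) if and only if*
$$
\Delta^\Pi(z)=c\exp\mathcal C\omega(z),\qquad z\in\mathbb C_+,
$$
*for some constant $c\ne0$. In particular, by (a), such a representation exists.*

**(d)** *If $S\subset A_j\subset S^*$ for $j=0,1$ and $\rho(A_0)$ meets the lower half-plane, then there is a regular admissible boundary triplet.*

Parts (a), (c) and (d) contain all of [MN1, Theorem 5.10], the main theorem on pairs of accumulative extensions. Part (b) is its additive version, [MN1, Theorem 6.6]. That theorem assumes only that $A_0+V$ is accumulative, and its maximality follows from (F1) below.

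### Earlier proofs

The self-adjoint case is due to Krein [K1]. For $A_0=A_0^*$ and $A_1=A_0-iY$ with $0\le Y\in\mathfrak S_1$, he obtained (1) with a measure in place of $\omega\,dt$ [K2]. In general, the difficulty is to obtain a function rather than a measure. Two methods are known; see the account in [MNP3].

1. **Factorization of determinants** [MN1, MN2]. The perturbation is split into real and imaginary parts, and these into positive and negative parts. The real parts are treated by the integral representation of operator logarithms. The imaginary parts are treated by infinite products of outer functions (see also [MSZ]). Extensions are handled through almost solvable extensions and a formula for a change of boundary triplet. Malamud, Neidhardt and Peller [MNP1] developed this method further and obtained (a) with no extra hypotheses.

2. **Dilation theory** [MNP2]. This is the simplest earlier proof of (a) known to me. One passes to contractions and integrates semi-spectral measures, obtained from unitary dilations, along the segment joining them. Each intermediate contraction is split into its unitary and completely nonunitary parts. The first is eliminated by an extreme point argument. The second is handled by the Sz.-Nagy–Foiaş theorem that its minimal unitary dilation has absolutely continuous spectrum.

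The papers [MNP1, MNP2] also extend the trace formula from resolvents to operator Lipschitz functions. That extension is not part of Theorem 1 and is not considered here.

### What is new

The contribution is the proof. We replace the segment $B_0+sV$ by the path
$$
B_0+sV-is(1-s)\big(|\operatorname{Re}V|+|\operatorname{Im}V|\big),\qquad 0\le s\le1 .
$$
Absolute continuity then comes from the one-line inequality (5), and $\omega$ is given by the explicit formula (6). The only boundary-value theorem needed is Poisson's formula for *bounded* analytic functions. We use no dilations, operator measures, operator logarithms or inner–outer factorization, and we do not assume Krein's theorem.

A single proposition gives both (a) and (b), because a $2\times2$ matrix turns a resolvent comparable pair into an additive one. Boundary triplets play no part in the construction of $\omega$.

Several ingredients have precedents. Integration along a path of operators goes back to Birman and Solomyak [BS]. The observation that dissipation at interior points of a path yields absolute continuity of the spectral shift is in [MNP2]. Quadratic resolvent inequalities like (5) are standard in spectral averaging [CHM]. The $2\times2$ matrix is the usual Schur complement linearization.

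## 2. Standard facts

Parts (a) and (b) use the following three facts.

**(F1)** If $B$ is m-accumulative, $X$ is bounded, and $\operatorname{Im}((B+X)u,u)\le-\delta\|u\|^2$ on $\operatorname{dom}B$ for some $\delta>0$, then $B+X$ is boundedly invertible and $\|(B+X)^{-1}\|\le1/\delta$.

Indeed, $B+X-iy$ is bounded below by $\delta$ for all $y\ge0$ and is invertible for large $y$. Neumann series carry invertibility down to $y=0$ in steps shorter than $\delta$.

**(F2)** *Jacobi's formula* [GK, Ch. IV, §1]. If $G$ is an $\mathfrak S_1$-valued function, differentiable in trace norm, and $I+G$ is invertible, then $\det(I+G)\neq0$ and
$$
(\det(I+G))'=\det(I+G)\,\operatorname{tr}\big(G'(I+G)^{-1}\big).
$$

**(F3)** *Poisson's formula* [Ko]. If $m$ is bounded and holomorphic in $\mathbb C_+$, then $p(t)=\lim_{\varepsilon\downarrow0}\operatorname{Im}m(t+i\varepsilon)$ exists almost everywhere and $\operatorname{Im}m=\mathcal Pp$. Consequently $m=\operatorname{Re}m(i)+\mathcal Cp$.

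## 3. The damped path

**Proposition 2.** *Let $B_0$ and $B_1=B_0+V$ be m-accumulative, with $V\in\mathfrak S_1$. Let $M$ be a holomorphic function on $\mathbb C_+$ whose values are bounded operators with $\operatorname{Im}M(z)\ge\delta(z)I$, where $\delta(z)>0$. Then there are $\omega\in L^1_*$ and $c\ne0$ such that, for all $z\in\mathbb C_+$,*
$$
\Delta(z):=\det\big(I+V(B_0-M(z))^{-1}\big)=c\exp\mathcal C\omega(z), \tag{2}
$$
$$
\mathcal P|\omega|(z)\le 4\|V\|_1/\delta(z). \tag{3}
$$

*Proof.* Diagonalizing $\operatorname{Re}V$ and $\operatorname{Im}V$, write
$$
V=\sum_kc_k(\cdot,e_k)e_k,\qquad \|e_k\|=1,\quad c_k\ne0,\quad \sum_k|c_k|\le2\|V\|_1 .
$$
The $e_k$ need not be mutually orthogonal. For $0\le s\le1$ put
$$
W=\sum_k|c_k|(\cdot,e_k)e_k,\qquad B_s=(1-s)B_0+sB_1-is(1-s)W .
$$
Then $\operatorname{Im}(B_su,u)\le-s(1-s)(Wu,u)\le0$. By (F1), the inverse $F_s(z)=(B_s-M(z))^{-1}$ exists and has norm at most $1/\delta(z)$. It is continuous in $(s,z)$ and holomorphic in $z$. Set
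$$
m_{k,s}(z)=(F_s(z)e_k,e_k),\qquad b_k(s)=c_k-i(1-2s)|c_k| .
$$
Thus $\dot B_s:=\frac d{ds}B_s=\sum_kb_k(s)(\cdot,e_k)e_k$ and $|b_k(s)|\le2|c_k|$.

The operator $X_s=I+(B_s-B_0)F_0=(B_s-M)F_0$ is invertible, and $F_0X_s^{-1}=F_s$. Applying (F2) in the variable $s$ gives
$$
\Delta(z)=\exp\int_0^1\operatorname{tr}\big(\dot B_sF_s(z)\big)\,ds
=\exp\sum_k\int_0^1b_k(s)\,m_{k,s}(z)\,ds . \tag{4}
$$

Now let $u=F_s(z)e_k$, so that $m_{k,s}(z)=(u,e_k)=(u,(B_s-M(z))u)$. Then
$$
\operatorname{Im}m_{k,s}(z)\ \ge\ s(1-s)(Wu,u)\ \ge\ s(1-s)\,|c_k|\,|m_{k,s}(z)|^2 . \tag{5}
$$
Hence, for $0<s<1$, the function $m_{k,s}$ has nonnegative imaginary part and is **bounded** on $\mathbb C_+$ by $1/(s(1-s)|c_k|)$.

Put $p_{k,s}(t)=\liminf_{n\to\infty}\operatorname{Im}m_{k,s}(t+i/n)$. This is a nonnegative Borel function of $(s,t)$. By (F3),
$$
m_{k,s}=\operatorname{Re}m_{k,s}(i)+\mathcal Cp_{k,s},
\qquad
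\mathcal Pp_{k,s}(z)=\operatorname{Im}m_{k,s}(z)\le1/\delta(z).
$$
Define
$$
\omega(t)=\sum_k\int_0^1b_k(s)\,p_{k,s}(t)\,ds . \tag{6}
$$
We have
$$
\sum_k\int_0^1|b_k(s)|\,\mathcal Pp_{k,s}(z)\,ds\le 4\|V\|_1/\delta(z).
$$
By Tonelli's theorem, (6) converges absolutely for almost every $t$, and (3) holds. Taking $z=i$ gives $\omega\in L^1_*$.

For fixed $z$, the kernel of $\mathcal C$ is bounded by a constant times $(1+t^2)^{-1}$. By Fubini's theorem, the exponent in (4) therefore equals $\mathcal C\omega(z)$ plus the finite constant $\sum_k\int_0^1b_k(s)\operatorname{Re}m_{k,s}(i)\,ds$. This proves (2). ∎

To pass from determinants to traces we use the usual logarithmic derivative.

**Lemma 3.** *Let $B_0,B_1$ be closed operators with the same domain, and let $M$ be holomorphic on $\mathbb C_+$ with bounded operator values. Suppose that both $B_j-M(z)$ have bounded inverses $F_j(z)$, and that $G(z)=(B_1-B_0)F_0(z)\in\mathfrak S_1$, for all $z\in\mathbb C_+$. Then $F_0-F_1$ is trace class, $\Delta=\det(I+G)$ is holomorphic and has no zeros, and*
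$$
\Delta'/\Delta=\operatorname{tr}\big((F_0-F_1)M'\big). \tag{7}
$$

*Proof.* The resolvent identity gives $G(z)-G(w)=G(w)(M(z)-M(w))F_0(z)$. Thus $G'=GM'F_0$ in trace norm. The operator $I+G=(B_1-M)F_0$ is invertible, and $F_1(I+G)=F_0$. Hence $F_0(I+G)^{-1}=F_1$ and $F_1G=F_0-F_1$. By (F2),
$$
\Delta'/\Delta=\operatorname{tr}(GM'F_1)=\operatorname{tr}(F_1GM')=\operatorname{tr}\big((F_0-F_1)M'\big).\qquad∎
$$

Note that $(\mathcal C\omega)'(z)=\frac1\pi\int\omega(t)(t-z)^{-2}dt$. So whenever a holomorphic function $\Delta$ without zeros satisfies
$$
\Delta'/\Delta=\operatorname{tr}(R_0-R_1)\quad\text{on }\mathbb C_+, \tag{8}
$$
the representation $\Delta=c\exp\mathcal C\omega$ is equivalent to (1).

## 4. Proof of Theorem 1

### Part (a)

The Cayley transforms $T_j=(A_j+i)(A_j-i)^{-1}=I+2iR_j(i)$ are contractions, and $T_1-T_0\in\mathfrak S_1$. Put $\zeta=\zeta(z)=(z-i)/(z+i)$. On $\mathfrak H\oplus\mathfrak H$ define
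$$
B_j=-i\begin{pmatrix}I&2T_j\\0&I\end{pmatrix},
\qquad
M(z)=i\begin{pmatrix}I&0\\2\zeta I&I\end{pmatrix}.
$$
The $B_j$ are bounded and accumulative, $B_1-B_0\in\mathfrak S_1$, and $\operatorname{Im}M(z)\ge(1-|\zeta|)I$. So Proposition 2 applies, and it remains to check (8).

We have
$$
B_j-M=-2i\begin{pmatrix}I&T_j\\ \zeta I&I\end{pmatrix},
\qquad
F_j=\frac i2\begin{pmatrix}I&-T_j\\-\zeta I&I\end{pmatrix}(I-\zeta T_j)^{-1},
$$
where the last factor acts on each component. Thus the second column of $F_jM'$ vanishes, and its upper left entry is
$$
\zeta'\,T_j(I-\zeta T_j)^{-1}=\frac{\zeta'}{1-\zeta}(A_j+i)R_j(z)=\frac1{z+i}I+R_j(z).
$$
Here we used $I-\zeta T_j=(1-\zeta)(A_j-z)(A_j-i)^{-1}$ and $\zeta'/(1-\zeta)=1/(z+i)$. Therefore (7) is (8). ∎

### Part (b)

Apply Proposition 2 with $B_j=A_j$, $M(z)=zI$ and $\delta(z)=\operatorname{Im}z$. Now $F_j=R_j$, so (7) is (8), and (1) holds. At $z=iy$, estimate (3) reads
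$$
\frac1\pi\int_{\mathbb R}\frac{y^2}{t^2+y^2}\,|\omega(t)|\,dt\le4\|V\|_1 .
$$
Letting $y\to\infty$ gives $\omega\in L^1(\mathbb R)$.

Hence (2) can be written as $\Delta(z)=c'\exp\big(\frac1\pi\int\omega(t)(t-z)^{-1}dt\big)$. Since $\|VR_0(iy)\|_1\le\|V\|_1/y$, we have $\Delta(iy)\to1$. Thus $c'=1$.

Finally, $R_1-R_0=-R_1VR_0$, so (1) gives
$$
\operatorname{tr}\big(z^2R_0(z)R_1(z)V\big)=\frac1\pi\int_{\mathbb R}\frac{z^2}{(t-z)^2}\,\omega(t)\,dt .
$$
Let $z=iy$ and $y\to\infty$. The contractions $zR_j(z)$ tend strongly to $-I$, so the left side tends to $\operatorname{tr}V$. The right side tends to $\frac1\pi\int\omega$ by dominated convergence. ∎

### Part (c)

This part translates (a) into the language of boundary triplets. We use the basic properties of the Weyl function; see [DM] or [BHS, Ch. 2].

**(F4)** The functions $\gamma$ and $M$ are holomorphic on $\rho(H)$ with bounded operator values, and $M'(z)=\gamma(\bar z)^*\gamma(z)$. For $z\in\mathbb C_+$, the operator $\operatorname{Im}M(z)$ is positive and boundedly invertible. If $B$ is closed, $A=S^*|_{\ker(\Gamma_1-B\Gamma_0)}$ and $z\in\rho(A)\cap\rho(H)$, then $B-M(z)$ is boundedly invertible and Krein's resolvent formula holds:
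$$
(A-z)^{-1}=(H-z)^{-1}+\gamma(z)(B-M(z))^{-1}\gamma(\bar z)^* .
$$

For an admissible triplet, Lemma 3 therefore applies to $\Delta^\Pi$. Moreover,
$$
\operatorname{tr}\big((F_0-F_1)M'\big)=\operatorname{tr}\big(\gamma(z)(F_0-F_1)\gamma(\bar z)^*\big)=\operatorname{tr}(R_0-R_1).
$$
Thus $\Delta^\Pi$ satisfies (8), which proves (c). ∎

### Part (d)

Choose $w\in\mathbb C_+$ with $\bar w\in\rho(A_0)$. By von Neumann's decomposition, each $f\in\operatorname{dom}S^*$ is uniquely $f_S+f_++f_-$, with $f_S\in\operatorname{dom}S$, $f_+\in\mathfrak N_w$ and $f_-\in\mathfrak N_{\bar w}$. Direct expansion gives
$$
(S^*f,g)-(f,S^*g)=2i\operatorname{Im}w\,\big[(f_+,g_+)-(f_-,g_-)\big]. \tag{9}
$$

For $\lambda\in\rho(A_j)$ we have the direct sum $\operatorname{dom}S^*=\operatorname{dom}A_j\dotplus\mathfrak N_\lambda$, in which the first component of $f$ is $R_j(\lambda)(S^*-\lambda)f$. Taking $\lambda=w$ shows that
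$$
\operatorname{dom}A_j=\{f:\ f_+=K_jf_-\}
$$
for a linear map $K_j:\mathfrak N_{\bar w}\to\mathfrak N_w$. Taking $\lambda=\bar w$ shows that $K_0$ is bijective. Applying $A_j-w$ to $u+K_ju$ gives
$$
K_ju=(\bar w-w)R_j(w)u-u .
$$
So the $K_j$ are bounded and $K_1-K_0$ is trace class.

Write $K_0=U_0|K_0|$ with $U_0:\mathfrak N_{\bar w}\to\mathfrak N_w$ unitary. The operator $U_0^*K_1$ is a compact perturbation of the bounded self-adjoint operator $|K_0|$. By the analytic Fredholm theorem, its nonreal spectrum is at most countable. Choose a nonreal $\tau$ with $|\tau|=1$ outside this spectrum. Put $U=\tau U_0$ and $Q_j=U^*K_j$. Then both operators $I-Q_j=\bar\tau(\tau-U_0^*K_j)$ are invertible.

Let $\mathcal H=\mathfrak N_{\bar w}$ and $\kappa=\sqrt{\operatorname{Im}w}$, and define
$$
\Gamma_0f=\kappa(f_--U^*f_+),\qquad \Gamma_1f=-i\kappa(f_-+U^*f_+).
$$
The map $(\Gamma_0,\Gamma_1)$ is onto $\mathcal H\oplus\mathcal H$, and (9) is Green's identity for it. The condition $U^*f_+=Q_jf_-$, which defines $A_j$, is equivalent to $\Gamma_1f=B_j\Gamma_0f$ with
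$$
B_j=-i(I-Q_j)^{-1}(I+Q_j)=iI-2i(I-Q_j)^{-1}.
$$
These operators are bounded and $B_1-B_0\in\mathfrak S_1$. By (F4), $B_0-M(z)$ is invertible for $z\in\mathbb C_+$. So the triplet is regular and admissible. This completes the proof of Theorem 1. ∎

## 5. Complement: the sign of $\operatorname{Im}\omega$

The function $\omega$ is not unique. When $A_0$ is self-adjoint, [MN1, Theorem 5.7] adds that it can be chosen with $\operatorname{Im}\omega\le0$. This refinement follows by comparing the damped path with the straight one.

We use two further classical results [Ko], neither of which was needed for Theorem 1. For a finite complex measure $\sigma$ on $\mathbb R\cup\{\infty\}$, put
$$
\widehat\sigma(z)=\int\frac{1+tz}{t-z}\,d\sigma(t),\qquad z\in\mathbb C_+,
$$
where the kernel equals $z$ at $t=\infty$.

- *Herglotz.* If $g$ is holomorphic in $\mathbb C_+$ and $\operatorname{Im}g\ge0$, then $g=\operatorname{Re}g(i)+\widehat\mu$ for a positive measure $\mu$ of mass $\operatorname{Im}g(i)$.
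- *F. and M. Riesz.* If $\widehat\sigma$ is constant, then $\sigma$ is absolutely continuous and has no mass at $\infty$.

The second statement is the usual theorem on the circle. Indeed, the kernel equals $i\frac{\zeta(t)+\zeta(z)}{\zeta(t)-\zeta(z)}$, so constancy means that $\int\zeta(t)^{-n}d\sigma(t)=0$ for all $n\ge1$.

**Proposition 4.** *In Proposition 2, one can choose $\omega$ with $\operatorname{Im}\omega\le0$ if $\operatorname{Im}V\le0$, and one can choose $\omega$ real if $V=V^*$.*

*Proof.* Keep the $c_k$, $e_k$ and $\omega$ constructed above. In the first case all $\operatorname{Im}c_k\le0$, and in the second all $c_k$ are real. The computation (4), with $W$ replaced by $0$, gives
$$
\Delta=\exp\sum_kc_kg_k,\qquad g_k(z)=\int_0^1\big((B_0+sV-M(z))^{-1}e_k,e_k\big)\,ds .
$$
Here $\operatorname{Im}g_k\ge0$ and $|g_k(z)|\le1/\delta(z)$. Let $\mu_k$ be the Herglotz measure of $g_k$. The series $\nu=\sum_kc_k\mu_k$ converges in total variation.

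Two holomorphic logarithms of $\Delta$ differ by a constant. Hence the measure
$$
\sigma=\nu-\frac{\omega(t)\,dt}{\pi(1+t^2)}
$$
has constant $\widehat\sigma$. It follows that $\nu=\widetilde\omega(t)\,dt/(\pi(1+t^2))$ for some $\widetilde\omega\in L^1_*$.

This function satisfies (2) with a suitable constant. It has the required sign or reality because $\mu_k\ge0$. It satisfies (3) because
$$
\mathcal P|\widetilde\omega|(z)\le\sum_k|c_k|\operatorname{Im}g_k(z)\le2\|V\|_1/\delta(z).\qquad∎
$$

Using $\widetilde\omega$ in the proof of (b) gives $\operatorname{Im}\omega\le0$ when $\operatorname{Im}V\le0$, and a real $\omega\in L^1(\mathbb R)$ when $V=V^*$. This includes the existence of Krein's spectral shift function.

Now suppose that $A_0$ is self-adjoint in (c), and take the regular triplet from (d). Green's identity gives $\operatorname{Im}(A_jf,f)=\operatorname{Im}(B_j\Gamma_0f,\Gamma_0f)$, and $\Gamma_0$ maps $\operatorname{dom}A_j$ onto $\mathcal H$. Hence $B_0=B_0^*$ and $\operatorname{Im}B_1\le0$.

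Proposition 4, applied to the Weyl function, gives $\omega$ with $\operatorname{Im}\omega\le0$, and a real $\omega$ if $A_1$ is also self-adjoint. By (c), this $\omega$ satisfies (1) and represents $\Delta^\Pi$ for every admissible $\Pi$. This proves [MN1, Theorem 5.7] as well.
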